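\documentclass[preprint,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Onset Times and Thresholds of Density Patterns in Resonantly Driven Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic driving turns the collective modes of a quantum gas into a source of spatial order. Simulations have reached different conclusions on whether it matters if a Bose-Einstein condensate is driven through its trap or through its scattering length. We answer this question for weak driving at the breathing frequency $\omega_b$. We treat the three-dimensional Gross-Pitaevskii equation for an infinitely long cigar and an infinitely wide pancake, with no variational ansatz, Thomas-Fermi approximation or dimensional reduction. For all but a discrete set of repulsive couplings, we prove that a single phonon wavenumber is amplified, and we derive amplitude equations with an error bound. Modulating the interaction acts as a trap modulation weakened by a factor $\rho$, equal to $1-E_{\rm kin}/E_{\rm pot}$ in the cigar and to $4-\omega_b^2/\omega_z^2$ in the pancake. This factor always lies strictly between zero and one. The two thresholds are in the ratio $\rho$. The ratio of the onset times is at most $\sqrt\rho$, with equality exactly when damping is absent. The advantage of the trap is due to quantum pressure and disappears in the Thomas-Fermi limit.
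\end{abstract}

\maketitle

\section{Introduction}

A uniform medium that is supplied with energy often responds by selecting a wavelength. This happens in fluids, chemical reactions and nonlinear optics, and the first task of a theory is to say which perturbation grows, above which threshold, and how fast \cite{Cross}. In Bose-Einstein condensates (BECs), parametrically excited patterns were predicted in Ref.~\cite{Staliunas02}. They have been observed by modulating either the confinement \cite{Engels,Smits,Hernandez} or the scattering length \cite{Nguyen}.

The response is strongest at the frequency of the transverse breathing mode. Kagan and Maksimov identified the mechanism, in which this mode decays into pairs of axial phonons, and treated it for long wavelengths \cite{Kagan}. Later descriptions rest on variational profiles or effective one-dimensional equations \cite{Nicolin,Robertson,Liao}. In particular, Liao \emph{et al.} obtained a threshold for a prescribed breathing amplitude \cite{Liao}. Staliunas \emph{et al.} gave a multiple-scale reduction for slow driving and weak interactions. Near the breathing resonance, where that reduction fails, they used simulations and a Gaussian model \cite{Staliunas04}.

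Direct comparisons of the two drives at resonance have been numerical. Shukuno \emph{et al.} found no qualitative difference between them, although applying both together delayed the pattern \cite{Shukuno}. A recent review accordingly regards the choice of drive as secondary \cite{Vasic}. On the other hand, del R\'io-Lima \emph{et al.} \cite{delRio} simulated one prolate and one oblate cloud, and found that fringes and rings appear earlier when the trap is modulated. They also observed that the onset coincides with a rise of the kinetic energy along the weak directions. They attributed the delay to the isotropy of the interaction drive.

The purpose of this work is to derive these observations from the Gross-Pitaevskii equation (GPE) and to make them quantitative. Let $t_V,t_g$ be the onset times for trap and interaction modulation of the same relative amplitude, and let $\alpha_V^c,\alpha_g^c$ be the threshold amplitudes. In the limit of weak driving we prove that
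\begin{equation}
\frac{\alpha_V^c}{\alpha_g^c}=\rho,\qquad \frac{t_V}{t_g}\le\sqrt\rho<1,\qquad
\rho=\begin{cases}1-E_{\rm kin}/E_{\rm pot}&\text{(prolate)},\\ 4-\omega_b^2/\omega_z^2&\text{(oblate)}.\end{cases}
\label{main}
\end{equation}
Here the energies are those of the ground state and $\omega_b$ is the exact breathing frequency. The bound $\sqrt\rho$ is attained exactly when there is no damping. We take the weak trap frequency to be zero, and we allow every repulsive coupling outside a discrete set. All results are analytical.

Section~\ref{sec:modes} describes the collective modes and determines $\rho$. In Section~\ref{sec:amp} the amplitude equations are derived and their error is bounded. Section~\ref{sec:res} treats the energy transfer, the selection of the pattern and its onset. Conclusions are drawn in Section~\ref{sec:concl}.

\section{Parametric Excitation and Collective Modes}\label{sec:modes}

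Let $x\in\mathbb R^d$ be the tightly confined coordinates, $r=|x|$, and let $y\in\mathbb R^{3-d}$ be the remaining ones. The prolate geometry has $d=2$ and the oblate one has $d=1$. We set $\hbar$, the mass and the tight trap frequency equal to one, and absorb the coupling constant into $\Psi$. The GPE reads
\begin{equation}
(i-\gamma)\partial_t\Psi=\left[-\tfrac12\Delta+\tfrac12(1+\alpha_V\sin\Omega t)r^2+(1+\alpha_g\sin\Omega t)|\Psi|^2-\mu\right]\Psi .
\label{gpe}
\end{equation}
The amplitudes are normalized as in Ref.~\cite{delRio}, and $\gamma\ge0$ is the phenomenological damping of Ref.~\cite{Choi}. The chemical potential is included so that the undriven cloud is stationary.

We use the following standard properties of the ground state (see, e.g., Ref.~\cite{Lieb}). For each $\mu>d/2$ there is a unique positive stationary profile $\phi(x)$. It is radial, real analytic and rapidly decreasing. For $d=1$, ``radial'' means even. It bifurcates from the oscillator ground state at $\mu=d/2$ and approaches the Thomas-Fermi profile as $\mu\to\infty$. With $n=\phi^2$, its energies are
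\[
E_{\rm kin}=\tfrac12\!\int|\nabla\phi|^2,\qquad E_{\rm pot}=\tfrac12\!\int r^2n,\qquad E_{\rm int}=\tfrac12\!\int n^2 .
\]
They obey the virial relation $E_{\rm pot}=E_{\rm kin}+dE_{\rm int}/2$.

The operators
\[
L_-=-\tfrac12\Delta_x+\tfrac12r^2+n-\mu,\qquad L_+=L_-+2n
\]
have discrete spectra. Moreover $L_-\ge0$ with kernel spanned by $\phi$, and $L_+>0$. A Bogoliubov mode of wavenumber $k$ along $y$ solves
\begin{equation}
(L_++\kappa)f=\omega h,\qquad (L_-+\kappa)h=\omega f,\qquad \int fh=1,\qquad \kappa=k^2/2 .
\label{bdg}
\end{equation}
The squared positive frequencies are the min-max values of
\begin{equation}
\langle p,(L_++\kappa)p\rangle\big/\langle p,(L_-+\kappa)^{-1}p\rangle ,
\label{ray}
\end{equation}
with $p\perp\phi$ when $\kappa=0$. They increase strictly with $\kappa$.

Let $\mathcal D=x\cdot\nabla+d/2$, which is antisymmetric. Differentiating the stationary equation gives
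\begin{align}
L_-(x_1\phi)&=-\partial_1\phi, & L_+(-\partial_1\phi)&=x_1\phi,\label{kohn}\\
L_-(r^2\phi)&=-2\mathcal D\phi, & L_+\mathcal D\phi&=-2(r^2-\mu)\phi+(d-2)\phi^3 .\label{dil}
\end{align}
On functions odd in $x_1$, the inverses $L_\pm^{-1}$ have positive kernels on the half space $x_1>0$. Equation~\eqref{kohn} therefore shows that $\phi$ decreases strictly with $r$. The Perron-Frobenius theorem for $L_+^{-1}L_-^{-1}$ shows that the dipole mode, with $\omega=1$, is the lowest mode odd in $x_1$. Every nonradial angular sector contains such odd functions. Hence all nonradial frequencies exceed $1$ when $k>0$.

\subsection{Breathing Mode}

We define the breathing mode $(f,h)=(P,Q)$ as the radial mode of lowest positive frequency $\omega_b$ at $k=0$. For radial $p\perp\phi$, let
\[
m(r)=-\int_{|x|<r}\phi p\,dx .
\]
We show that \emph{$\omega_b$ is simple among the radial modes, and that $P$ can be chosen with $m>0$ for all $r>0$.} The argument counts sign changes in the manner of Gantmacher and Krein \cite{GK}.

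The equation $L_-(\phi S)=p$ is $-\frac12\nabla\cdot(n\nabla S)=\phi p$. It gives $S'=2m/(\sigma n)$, where $\sigma=2$ for $d=1$ and $\sigma=2\pi r$ for $d=2$. Consequently
\begin{equation}
\langle p,L_-^{-1}p\rangle=2\int_0^\infty \frac{m^2}{\sigma n}\,dr .
\label{mnorm}
\end{equation}
Define $Tp=L_+^{-1}(\phi S)$, with the additive constant in $S$ chosen so that $Tp\perp\phi$. On the weighted $L^2$ space \eqref{mnorm} of functions $m$, the operator $T$ is compact and self-adjoint. Its eigenvalues are $\omega^{-2}$.

Suppose that $m\ge0$, so that $S$ is nondecreasing. Since $L_+>0$, the integral of $\phi S\,Tp$ over each nodal domain of $Tp$ is positive. Each positive domain thus contains a point with $S>0$, and each negative domain contains a point with $S<0$. All negative domains therefore lie at smaller radii than all positive ones. The function $m$ belonging to $Tp$ first rises from zero and then falls to zero, so it is nonnegative.

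Thus $T$ preserves positivity. If $m$ is an eigenvector for the largest eigenvalue, then so is $|m|$. By the shape just found, a zero of $|m|$ at some $r>0$ would make it vanish on an interval. This is excluded by uniqueness for the ordinary differential equations \eqref{bdg}. Every such eigenvector therefore has a strict sign, and no two of them can be orthogonal. This proves the claim.

For $d=2$, Eq.~\eqref{dil} gives the Pitaevskii-Rosch mode \cite{PR},
\begin{equation}
P=-c\,\mathcal D\phi,\qquad Q=c\,(r^2-\mu)\phi,\qquad \omega_b=2,\qquad c=(2E_{\rm pot})^{-1/2}.
\label{pr}
\end{equation}
It has $m=c\pi r^2n>0$, so it is the breathing mode defined above.

\subsection{Relative Strength of the Two Drives}

The two modulations act on the breathing mode through the overlaps
\begin{equation}
F_V=\tfrac12\int r^2\phi P=\int_0^\infty rm\,dr,\qquad
F_g=-\int\phi^3P=-\int_0^\infty n'm\,dr .
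\end{equation}
Both are positive, and we define $\rho=F_g/F_V$. Pair the second identity in Eq.~\eqref{dil} with $P$. The right side gives $-4F_V-(d-2)F_g$. The left side gives
\[
\omega_b\langle\mathcal D\phi,Q\rangle=-\tfrac12\omega_b\langle r^2\phi,L_-Q\rangle=-\omega_b^2F_V .
\]
Hence $\omega_b^2=4+(d-2)\rho$. For $d=2$, Eq.~\eqref{pr} gives $F_V=cE_{\rm pot}$ and $F_g=cE_{\rm int}$ directly. Therefore
\begin{equation}
\rho=1-E_{\rm kin}/E_{\rm pot}\quad(d=2),\qquad \rho=4-\omega_b^2\quad(d=1).
\label{rho}
\end{equation}

For $d=2$ it is evident that $\rho<1$. For $d=1$ we need $\omega_b^2>3$. The range $3\le\omega_b^2\le4$ is familiar from sum-rule calculations \cite{Menotti}. Since sum rules give upper bounds, we include a proof of the strict lower bound.

Put $s=-\phi'/\phi$ and $\Pi=ns'=\phi'^2-\phi\phi''$, which is twice the quantum pressure. The stationary equation is $s^2-s'=x^2+2n-2\mu$, and its derivative gives
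\begin{equation}
\Pi'=2n(2ns-x),\qquad n^2+\Pi=2\int_x^\infty x'n\,dx' .
\label{pressure}
\end{equation}
We have $\Pi\ge0$. Otherwise, let $(x_1,x_2)\subset(0,\infty)$ be a maximal interval with $\Pi<0$. Here $x_1>0$, because $s(0)=0$ and $s>0$ for $x>0$. On this interval $2ns-x$ decreases strictly, and $\Pi'(x_1)\le0$. So $\Pi$ keeps decreasing, although it must tend to zero at $x_2\le\infty$. This is a contradiction. Being analytic and not identically zero, $\Pi$ is positive almost everywhere.

Now take a smooth, even, compactly supported $p\perp\phi$, and set $\xi=S'$. Then $\xi$ is odd and compactly supported, and $p=-(n\xi)'/(2\phi)$. Let $\partial_n=\partial-2s$, so that $\partial\partial_n=\partial_n\partial-2s'$. We find
\begin{align*}
(\phi^{-1}L_+p)'&=\tfrac14\partial\partial_n\partial\partial_n\xi-(n\xi)''\\
&=\tfrac14\partial_n^2\xi''-\partial_n\big[(n+\tfrac32s')\xi'\big]+\big(s'^2-\tfrac12\partial_ns''-n''\big)\xi .
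\end{align*}
The last bracket equals $1$, by the second derivative of the stationary equation. Multiplying by $n\xi$ and integrating,
\[
2\langle p,L_+p\rangle=\int\big[n\xi^2+(n^2+\tfrac32\Pi)\xi'^2+\tfrac14n\xi''^2\big],\qquad
2\langle p,L_-^{-1}p\rangle=\int n\xi^2 .
\]
The Cauchy-Schwarz inequality $\xi(x)^2\le x\int_0^x\xi'^2$ and Eq.~\eqref{pressure} give $2\int n\xi^2\le\int(n^2+\Pi)\xi'^2$. Thus
\[
2\langle p,L_+p\rangle\ge3\int n\xi^2+\tfrac12\int\Pi\xi'^2 .
\]
This inequality extends to $p=P$ by approximation in the energy norm and Fatou's lemma. The corresponding $\xi$ is not constant, so $\omega_b^2>3$.

In summary, \emph{$0<\rho<1$ in both geometries and at every coupling.} For $d=1$, the trial function $p=\mathcal D\phi$ in Eq.~\eqref{ray} also gives $\omega_b^2\le3+E_{\rm kin}/E_{\rm pot}$. Hence $\rho\ge1-E_{\rm kin}/E_{\rm pot}$ in both cases, and $\rho\to1$ in the Thomas-Fermi limit.

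\subsection{Resonant Phonon}\label{sec:phonon}

Let $\omega_0(k)\le\omega_1(k)\le\dots$ be the radial branches, with $\omega_0(0)=0$ and $\omega_1(0)=\omega_b$. For $k>0$, the Perron-Frobenius theorem for $(L_++\kappa)^{-1}(L_-+\kappa)^{-1}$ shows that $\omega_0$ is simple and is the lowest of all frequencies. Its mode functions are positive. Equations~\eqref{bdg} and \eqref{ray} give $\omega_0\to0$ as $k\to0$, $\omega_0\ge\kappa$, and $d\omega_0/d\kappa=\frac12\int(f^2+h^2)>0$. There is therefore a unique $k_*$ with
\begin{equation}
\omega_0(k_*)=\omega_b/2 .
\end{equation}
From now on $(f,h)$ denotes this mode. \emph{It is the only channel for pair creation.} Indeed, a radial drive couples only modes in the same angular sector. For $k>0$, two nonradial frequencies add up to more than $2\ge\omega_b$, and each higher radial branch already exceeds $\omega_b$.

The coupling of this phonon to the breathing mode will be
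\begin{equation}
C=\tfrac12\int\phi\,\big[P(h^2-3f^2)-2Qfh\big].
\label{C}
\end{equation}
For $d=2$ it can be simplified. With $X=r^2-\mu$ one has
\[
[L_\pm,\mathcal D]=2L_\pm-2X-2(2\pm1)\phi\,\mathcal D\phi .
\]
Take the expectation values in $f$ and in $h$, respectively, and subtract. Since $\omega_0(k_*)=1$, the result is
\[
2\langle h,\mathcal Df\rangle=\int(X+\kappa_*)(h^2-f^2)+\int\phi\,\mathcal D\phi\,(h^2-3f^2).
\]
Next pair the two equations \eqref{bdg} with $Xh$ and $Xf$ and subtract, and do the same with $h$ and $f$. This gives
\[
2\int Xnfh+2\langle h,\mathcal Df\rangle=\int X(h^2-f^2),\qquad 2\int nfh=\int(h^2-f^2).
\]
Inserting these three relations and Eq.~\eqref{pr} into Eq.~\eqref{C}, we obtain
\begin{equation}
C=c\,\kappa_*\int nfh>0\qquad(d=2).
\label{Ccigar}
\end{equation}

We call $\mu$ \emph{regular} if, for all radial branches,
\begin{equation}
\omega_j(0)\ne2\omega_b,\qquad \omega_j(k_*)\ne\tfrac32\omega_b,\qquad \omega_j(2k_*)\ne\omega_b,\qquad C\ne0 .
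\label{reg}
\end{equation}
\emph{Every bounded range of $\mu$ contains only finitely many values that are not regular.} To see this, first let $\delta=\mu-d/2$ be small, and let $\chi_j$ be the radial oscillator states. Then $n=\delta\chi_0^2/\int\chi_0^4+O(\delta^2)$. First-order perturbation theory gives, away from the zero mode,
\[
\omega_j(k)=2j+\kappa+(2\nu_j-1)\delta+O(\delta^2),\qquad \nu_j=\int\chi_j^2\chi_0^2\Big/\int\chi_0^4 .
\]
The Gaussian integrals are $(\nu_0,\nu_1,\nu_2)=(1,\frac12,\frac38)$ for $d=2$ and $(1,\frac38,\frac{35}{128})$ for $d=1$.

As $\delta\to0$ we have $\omega_b\to2$ and $\kappa_*\to1$, so the third condition in Eq.~\eqref{reg} holds. The only near coincidences in the first two are, up to $O(\delta^2)$,
\[
2\omega_b-\omega_2(0)=\begin{cases}\delta/4&(d=2),\\-3\delta/64&(d=1),\end{cases}\qquad
\omega_1(k_*)-\tfrac32\omega_b=-\delta .
\]
Finally, $C/\sqrt\delta$ tends to a nonzero multiple of $\int\chi_0^3\chi_1\ne0$. All small $\delta>0$ are thus regular.

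Since $L_+$ is invertible, $\phi$ is analytic in $\mu$ on $(d/2,\infty)$. So are the simple modes, and hence $\omega_b$, $k_*$ and $C$ \cite{Kato}. Each frequency condition states that a self-adjoint Fredholm operator
\begin{equation}
\begin{pmatrix}L_++\kappa&-\omega\\-\omega&L_-+\kappa\end{pmatrix},
\label{fred}
\end{equation}
depending analytically on $\mu$, is invertible on radial functions. It is invertible for small $\delta$. By the analytic Fredholm theorem it fails to be so only on a set without accumulation points. The same holds for the zeros of $C$.

\section{Amplitude Equations}\label{sec:amp}

From now on $\mu$ is regular and $\Omega=\omega_b$. Driving, damping and mode coupling compete on a common time scale when
\begin{equation}
\alpha_{V}=\epsilon^2\hat\alpha_{V},\qquad \alpha_{g}=\epsilon^2\hat\alpha_{g},\qquad \gamma=\epsilon\hat\gamma,\qquad \tau=\epsilon t .
\label{scaling}
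\end{equation}
We let $\epsilon\to0$ with the hatted quantities fixed and with $0\le\tau\le\tau_m$, where $\tau_m$ is arbitrary. The value $\hat\gamma=0$ is allowed. Constants $K$ may depend on all of these quantities, but not on $\epsilon$.

In this section, functions depend on $y$ only through $y_1$ and have period $2\pi/k_*$. We write $\langle v,w\rangle=\re\int\bar vw\,dx$, averaged over the period. With $H=-\frac12\Delta+\frac12r^2$, let $\|w\|_j=\|H^{j/2}w\|$. The norm $\|\cdot\|_3$ controls the maximum of $|w|$ and satisfies $\|vw\|_3\le K\|v\|_3\|w\|_3$.

Consider the two-mode field
\begin{gather}
w_1=P\re a+iQ\im a+\sqrt2\cos(k_*y_1)\,(f\re b+ih\im b),\\
a=A(\tau)e^{-i\omega_bt},\qquad b=e^{i\pi/4}B(\tau)e^{-i\omega_bt/2}.\nonumber
\end{gather}
Let its amplitudes obey
\begin{equation}
\frac{dA}{d\tau}=F-\hat\gamma\Gamma_bA-\frac C2B^2,\qquad
\frac{dB}{d\tau}=CA\bar B-\hat\gamma\Gamma_*B,
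\label{amp}
\end{equation}
with $A(0)=0$, an arbitrary seed $B(0)=B_0$, and
\begin{equation}
F=\frac{F_V}2(\hat\alpha_V-\rho\hat\alpha_g),\qquad
\Gamma_b=\frac{\omega_b}2\int(P^2+Q^2),\qquad
\Gamma_*=\frac{\omega_b}4\int(f^2+h^2).
\label{coef}
\end{equation}
Equations~\eqref{amp} have the form known for the degenerate parametric oscillator \cite{Drummond}. Their solutions exist for all $\tau$, because $(|A|^2+\frac12|B|^2)'\le2|F||A|$. We prove the following statement.

\medskip\noindent
\emph{For small $\epsilon$, the solution of Eq.~\eqref{gpe} that starts from $\phi+\epsilon w_1|_{t=0}$ exists for $0\le t\le\tau_m/\epsilon$. There is a global phase $\theta(t)$ such that, throughout this interval,}
\begin{equation}
\|e^{i\theta}\Psi-\phi-\epsilon w_1\|_3\le K\epsilon^2,\qquad |\dot\theta|\le K\epsilon^2 .
\label{error}
\end{equation}

The proof follows the established strategy of improving the approximation and then bounding the remainder \cite{KSM}.

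\subsection{Derivation}

For $w=p+iq$, define $\mathcal Lw=L_+p+iL_-q-\frac12\Delta_yw$. Insert $\Psi_a=\phi+\epsilon w_1+\epsilon^2w_2$ into Eq.~\eqref{gpe}. The terms of order $\epsilon$ cancel by Eq.~\eqref{bdg}. Those of order $\epsilon^2$ cancel if
\begin{equation}
(\partial_t+i\mathcal L)w_2=-\partial_\tau w_1-\hat\gamma\mathcal Lw_1-i\phi\,(2|w_1|^2+w_1^2)-i\big(\tfrac12\hat\alpha_Vr^2\phi+\hat\alpha_g\phi^3\big)\sin\omega_bt .
\label{w2}
\end{equation}
The right side is radial in $x$ and has finitely many Fourier components in $y_1$ and $t$. The frequencies are $0,\omega_b,2\omega_b$ at wavenumber $0$, then $\omega_b/2,3\omega_b/2$ at $k_*$, and $0,\omega_b$ at $2k_*$. Each component leads to an equation with the operator \eqref{fred}. By Eq.~\eqref{reg}, this operator is invertible except at $(k,\omega)=(0,0)$, $(0,\omega_b)$ and $(k_*,\omega_b/2)$.

At $(0,0)$, solvability requires the mean of $\int n\re w_1\im w_1$ to vanish. This holds because the real and imaginary parts of each mode oscillate in quadrature.

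In the other two cases we project onto the mode. The coordinate of $p+iq$ along a mode $(f,h)$ is $\int hp+i\int fq$. Solvability means that this coordinate of the right side contains no term $e^{-i\omega t}$ at the frequency of the mode. We use $2|w|^2+w^2=3p^2+q^2+2ipq$ and Eq.~\eqref{bdg}.
\begin{enumerate}
\item For the breathing mode, the resonant terms from the drive, the damping and the nonlinearity are $Fe^{-i\omega_bt}$, $-\hat\gamma\Gamma_ba$ and $\frac i2Cb^2$.
\item For the phonon, those from the damping and the nonlinearity are $-\hat\gamma\Gamma_*b$ and $iCa\bar b$.
\end{enumerate}
These terms cancel $-\partial_\tau w_1$ precisely when Eqs.~\eqref{amp} hold. Equation~\eqref{w2} then has a solution that is periodic in $t$, smooth in $\tau$, and smooth and rapidly decreasing in $x$. With this choice, $\Psi_a$ solves Eq.~\eqref{gpe} up to a residual whose norm $\|\cdot\|_3$ is at most $K\epsilon^3$.

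\subsection{Error Estimate}\label{sec:error}

The exact solution remains smooth and rapidly decreasing in $x$ as long as $\|\Psi\|_3$ is bounded. This is the standard local theory (see Ref.~\cite{Carles} for $\gamma=0$; for $\gamma>0$ the equation is parabolic). Write $\Psi=e^{-i\theta}(\Psi_a+R)$, and fix $\theta$ by $\langle i\phi,R\rangle=0$. Initially $\|R\|_3\le K\epsilon^2$. As long as $\|R\|_3\le\epsilon$,
\begin{gather}
\dot R=i\dot\theta\phi-\frac{i+\gamma}{1+\gamma^2}\big(\mathcal L+\tfrac12\alpha_Vr^2\sin\omega_bt\big)R+Z,\label{R}\\
\|Z\|_3\le K\epsilon\big(\|R\|_3+|\dot\theta|\big)+K\epsilon^3 .\nonumber
\end{gather}
Pairing with $i\phi$ gives $|\dot\theta|\le K(\|R\|_3+\epsilon^3)$.

We measure the remainder by
\begin{equation}
\mathcal N(R)=\langle R,\mathcal LR\rangle+\langle i\mathcal LR,\mathcal L(i\mathcal LR)\rangle .
\label{N}
\end{equation}
Both terms are nonnegative, and both are conserved by $\dot R=-i\mathcal LR$. They are unchanged when a real multiple of $i\phi$ is added to $R$, so the term $i\dot\theta\phi$ does not contribute to $d\mathcal N/dt$.

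The difference $\mathcal L-H$ is bounded in every norm $\|\cdot\|_j$. Hence $\mathcal N=\langle R,(H^3+\mathcal K)R\rangle$, where $\mathcal K$ is a sum of products with at most two factors of $H$. The first term of Eq.~\eqref{N} controls $\|R\|_1^2$ when $\langle i\phi,R\rangle=0$. By interpolation, $\mathcal N$ is then equivalent to $\|R\|_3^2$.

Up to their prefactors, the three remaining unbounded terms of Eq.~\eqref{R} contribute as follows.
\begin{enumerate}
\item The term $-\gamma\mathcal LR$ gives $-2\gamma\|R\|_4^2+O(\gamma\|R\|_3^2)$.
\item The term $i\alpha_Vr^2R$ gives $O(\epsilon^2\|R\|_3^2)$. Indeed, $[H,r^2]=-2\mathcal D$ has the same order as $H$, so $[H^3,r^2]$ has the same order as $H^3$.
\item The term $\gamma\alpha_Vr^2R$ gives $O(\gamma\epsilon^2\|R\|_4^2)$, which is absorbed by the first contribution.
\end{enumerate}
Altogether,
\[
d\mathcal N/dt\le K\epsilon\,\mathcal N+K\epsilon^3\mathcal N^{1/2}.
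\]
Gronwall's inequality gives $\|R\|_3\le K\epsilon^2$ for $t\le\tau_m/\epsilon$. For small $\epsilon$, the assumption $\|R\|_3\le\epsilon$ therefore never fails, and Eq.~\eqref{error} follows.

\section{Pattern Formation in the Driven BEC}\label{sec:res}

\subsection{Energy Distributions}

By Eq.~\eqref{error}, the density integrated over the tight directions is
\begin{equation}
\int|\Psi|^2dx=\int n+2\sqrt2\,\epsilon\Big(\int\phi f\Big)\cos(k_*y_1)\re b+O(\epsilon^2).
\end{equation}
The breathing mode drops out because $\int\phi P=0$. The phonon is always visible because $\int\phi f>0$. The contrast recurs once per drive period, with maxima and minima exchanged.

The kinetic energy along the weak direction, averaged over a drive period, is
\begin{equation}
E_{{\rm kin},y}=\tfrac14\epsilon^2k_*^2\,|B|^2\int(f^2+h^2)+O(\epsilon^3).
\end{equation}
It is a fixed multiple of the squared pattern amplitude, with the same coefficient for both drives. This accounts for the coincidence reported in Refs.~\cite{Shukuno,delRio}.

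\subsection{Density Patterns}\label{sec:select}

We now show that no other perturbation competes with this one. Let $\Psi_0$ be the driven solution with $B_0=0$, which is uniform in $y$. Its breathing amplitude is $A(\tau)=F\int_0^\tau e^{-\hat\gamma\Gamma_b\tau'}d\tau'$. Define
\begin{gather}
\Lambda(\tau)=\int_0^\tau\big(|CA|-\hat\gamma\Gamma_*\big)d\tau'=J|\hat\alpha_V-\rho\hat\alpha_g|\,\Phi(\tau)-\hat\gamma\Gamma_*\tau,\label{gain}\\
J=\tfrac12|C|F_V,\qquad \Phi(\tau)=\tau^2\int_0^1(1-u)e^{-\hat\gamma\Gamma_b\tau u}du .\nonumber
\end{gather}

Linearize Eq.~\eqref{gpe} about $\Psi_0$, with a perturbation $e^{-i\theta}w(x,t)Y(y)$, where $Y$ is real and $-\Delta_yY=k^2Y$. The initial profile is any fixed function with $\|w\|_3<\infty$, radial or not. To include detuned waves, we let $k$ depend on $\epsilon$ and tend to a positive limit.

Expand $w=\sum_j(f_j\re z_j+ih_j\im z_j)$ in all the modes at wavenumber $k$, now including the nonradial ones, with $j=0$ the lowest. The quasiparticle number is proportional to $I=\sum_j|z_j|^2$. The following holds uniformly for $\tau\le\tau_m$.

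\medskip\noindent
\emph{If the limit of $k$ differs from $k_*$, then $I(t)\le I(0)+o(1)$. If $k\to k_*$, then}
\begin{equation}
I(t)\le e^{2\Lambda(\tau)}|z_0(0)|^2+\sum_{j\ge1}|z_j(0)|^2+o(1).
\label{select}
\end{equation}
\emph{Equality holds for $k=k_*$ and a seed in the lowest mode with a suitable phase.}
\medskip

By Eq.~\eqref{error}, the estimate of Section~\ref{sec:error} applies to the linearized equation. No phase has to be fixed, since $\mathcal L$ is positive definite for $k>0$. The estimate gives $\|w\|_3\le K$, and therefore
\[
\dot w=-i\mathcal Lw-\epsilon(i\mathcal V+\hat\gamma\mathcal L)w+O(\epsilon^2),\qquad
\mathcal Vw=2\phi\,[2\re(\bar w_1w)+w_1w],
\]
with the error measured in $\|\cdot\|_1$. Since $\mathcal V$ is symmetric, this reads
\begin{equation}
\dot z_j=-i\omega_jz_j-\epsilon\sum_l\Big[iU_{jl}z_l+iW_{jl}\bar z_l+\hat\gamma\omega_l\big(\langle h_j,h_l\rangle\re z_l+i\langle f_j,f_l\rangle\im z_l\big)\Big]+O(\epsilon^2),
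\label{z}
\end{equation}
with $U$ Hermitian. The matrices $U$ and $W$ contain only the fast factors $e^{\pm i\omega_bt}$, and they do not mix angular sectors.

We first reduce the problem to finitely many modes. For $\lambda=-1,1,3$, the sum $\sum\omega_j^\lambda|z_j|^2$ is equivalent to $\|w\|_\lambda^2$. This is because the three sums equal $\langle iw,\mathcal L^{-1}iw\rangle$ and the two terms of $\mathcal N(w)$. It follows that, up to $O(\epsilon)$, $dI/d\tau$ is a quadratic form bounded in $\|\cdot\|_1$. It also follows that the modes with $j\ge M$ together have norm $\|\cdot\|_1$ at most $K/\omega_M$. We may thus drop them from the equations for $I$ and $z_0$, let $\epsilon\to0$, and then let $M\to\infty$.

Each retained amplitude $z_je^{i\omega_jt}$ has a time derivative of order $\epsilon$. One integration by parts then removes every term whose total frequency has a nonzero limit. The terms that remain are of three kinds.
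\begin{enumerate}
\item Damping terms connect modes with equal limiting frequencies. They form Gram matrices, so in the limit they cannot increase the population of these modes.
\item The terms with $U$ conserve $I$. When $k\to k_*$, they do not involve $z_0$, by the second condition in Eq.~\eqref{reg}.
\item The terms with $W$ require $\omega_j+\omega_l\to\omega_b$. By Section~\ref{sec:phonon}, this happens only for $j=l=0$ and $k\to k_*$.
\end{enumerate}
The first assertion follows. If $k\to k_*$, then $\sum_{j\ge1}|z_j|^2$ is nonincreasing in the limit. The functions $|z_0|^2$ are uniformly Lipschitz in $\tau$, and each of their limits obeys
\[
d|z_0|^2/d\tau\le2\big(|CA|-\hat\gamma\Gamma_*\big)|z_0|^2 .
\]
This gives Eq.~\eqref{select}. For $k=k_*$, the limit of $z_0e^{i\omega_bt/2-i\pi/4}$ solves the second of Eqs.~\eqref{amp}. It grows exactly as $e^\Lambda$ for a real seed if $CF\ge0$, and for an imaginary seed if $CF<0$. This completes the proof.

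In the prolate geometry, the selected functions $Y$ are fringes of wavelength $2\pi/k_*$. In the oblate geometry the gain is independent of direction, and the axially symmetric choice $Y=J_0(k_*|y|)$ gives rings.

\subsection{Onset Times and Thresholds}

Fix any $\ell>0$. We define the onset time as the first time at which the optimal seed has been amplified by the factor $e^\ell$. By Eq.~\eqref{select}, no other seed reaches this level earlier in the limit. The function $\Lambda$ is convex and vanishes at $\tau=0$, so it crosses the level $\ell$ at most once, and with positive slope. If it does, $\epsilon$ times the onset time converges to the root of $\Lambda(\tau)=\ell$.

We compare $(\alpha_V,\alpha_g)=(\alpha,0)$ with $(0,\alpha)$. For $\hat\gamma>0$, the slope $\Phi'$ increases to $1/(\hat\gamma\Gamma_b)$. The root therefore exists if and only if $\alpha$ exceeds, respectively,
\begin{equation}
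\alpha_V^c=\frac{\Gamma_b\Gamma_*}{J}\,\gamma^2,\qquad \alpha_g^c=\frac{\alpha_V^c}{\rho}.
\label{thr}
\end{equation}
These are the thresholds in the limit \eqref{scaling}. For $\alpha_V^c<\alpha\le\alpha_g^c$, only the trap produces a pattern on this time scale.

Without damping, $\Phi=\tau^2/2$. Up to factors $1+o(1)$,
\begin{equation}
t_V=\sqrt{\frac{2\ell}{J\alpha}},\qquad t_g=\frac{t_V}{\sqrt\rho}.
\label{times}
\end{equation}
In the prolate geometry, Eq.~\eqref{Ccigar} gives $J=\frac18k_*^2\int nfh$.

With damping, $\Phi(\tau)/\tau^2$ decreases strictly, so $\Phi(\sqrt\rho\,\tau)>\rho\,\Phi(\tau)$. The gains of the two drives then satisfy $\Lambda_V(\sqrt\rho\,\tau)>\Lambda_g(\tau)$ for every $\tau>0$. Whenever both drives are above threshold, we conclude that
\begin{equation}
\lim_{\epsilon\to0}\frac{t_V}{t_g}\le\sqrt\rho<1,
\label{ratio}
\end{equation}
with equality in the first relation if and only if $\hat\gamma=0$. This holds for every $\ell$. Equations~\eqref{rho}, \eqref{thr} and \eqref{ratio} establish Eq.~\eqref{main}.

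These results reconcile the earlier simulations. The two drives enter Eqs.~\eqref{amp} only through $F$, so they produce the same patterns \cite{Shukuno} at different times \cite{delRio}. The oblate breathing frequency $1.80\,\omega_z$ of Ref.~\cite{delRio} corresponds to $\sqrt\rho\simeq0.87$, and the onset times of about $70$ and $140$ ms found there respect this bound. A sharper test would need the drive amplitude, which is not quoted in the text of that work.

Equation~\eqref{coef} also shows that two modulations applied in phase oppose each other. Reference~\cite{Shukuno} used $\alpha_V\simeq0.06$ and $\alpha_g=0.04$. The combination $\alpha_V-\rho\alpha_g$ is then weaker than either drive alone if $\rho>3/4$, which is consistent with the delay reported there. For $\alpha_V=\rho\alpha_g$ the amplification disappears altogether on our time scale. In a cigar, locating this zero would measure $E_{\rm kin}/E_{\rm pot}$.

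\subsection{Saturation}

The bound \eqref{error} remains valid when the pattern acts back on the breathing mode. Take $CF>0$ and $B_0>0$. The case $CF<0$ follows from the substitution $B\to iB$. Both amplitudes stay real, and $u=\ln B$ obeys
\begin{equation}
u''+\hat\gamma\Gamma_bu'=G-\tfrac12C^2e^{2u},\qquad G=|CF|-\hat\gamma^2\Gamma_b\Gamma_* .
\end{equation}
Above threshold $G>0$, and this is the motion of a particle in a convex confining well. With damping, the particle comes to rest at the minimum. The solution of Eqs.~\eqref{amp} then tends to
\begin{equation}
B^2=2G/C^2,\qquad |A|=\hat\gamma\Gamma_*/|C| .
\end{equation}
The final breathing amplitude does not depend on the drive.

Without damping the motion is periodic, with
\[
u'^2=2|CF|\ln(B/B_0)-\tfrac12C^2(B^2-B_0^2).
\]
Revivals of this kind were seen numerically in Ref.~\cite{Staliunas04}. Replacing $F$ by $\rho F$ shows that $u_g'^2<\rho\,u_V'^2$ at every level $B>B_0$ that the interaction drive attains. The inequality \eqref{ratio} thus also holds for the time needed to cross any level below the first maximum under that drive, without linearizing in the seed.

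\section{Conclusions and Perspectives}\label{sec:concl}

We have derived the formation of density patterns at the breathing resonance from the three-dimensional GPE, with a controlled error. The result covers all repulsive couplings outside a discrete set. The wavelength, threshold, onset time and saturated amplitude are fixed by two Bogoliubov modes of the undriven cloud.

The earlier onset under trap modulation, previously seen for two parameter sets, holds throughout this range and obeys the sharp bound \eqref{ratio}. In the regime studied here it is not caused by a difference in dissipation. The damping rates are the same for both drives, and the effect survives at $\gamma=0$. The trap force is balanced by the interaction pressure and the quantum pressure together, while a modulation of the scattering length acts only on the first of these.

Our results concern weak driving and times of order $\alpha^{-1/2}$. For the oblate cloud, the nonlinear statement covers stripes, whereas rings are covered at the linear stage. The competition between different directions remains to be analyzed, as do the exceptional couplings, where further modes may enter Eqs.~\eqref{amp}.

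The most useful extension would include a finite weak trap frequency. The interaction drive then also acts along the weak axes, which the tight trap does not. Since $1-\rho$ vanishes at strong coupling, this small contribution might reverse the order of the two onset times in a sufficiently dense finite cloud.

\begin{thebibliography}{99}
\bibitem{Cross} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. \textbf{65}, 851 (1993).
\bibitem{Staliunas02} K. Staliunas, S. Longhi, and G. J. de Valc\'arcel, Phys. Rev. Lett. \textbf{89}, 210406 (2002).
\bibitem{Engels} P. Engels, C. Atherton, and M. A. Hoefer, Phys. Rev. Lett. \textbf{98}, 095301 (2007).
\bibitem{Smits} J. Smits, L. Liao, H. T. C. Stoof, and P. van der Straten, Phys. Rev. Lett. \textbf{121}, 185301 (2018).
\bibitem{Hernandez} D. Hern\'andez-Rajkov \emph{et al.}, New J. Phys. \textbf{23}, 103038 (2021).
\bibitem{Nguyen} J. H. V. Nguyen \emph{et al.}, Phys. Rev. X \textbf{9}, 011052 (2019).
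\bibitem{Kagan} Yu. Kagan and L. A. Maksimov, Phys. Rev. A \textbf{64}, 053610 (2001); arXiv:cond-mat/0212377.
\bibitem{Nicolin} A. I. Nicolin, R. Carretero-Gonz\'alez, and P. G. Kevrekidis, Phys. Rev. A \textbf{76}, 063609 (2007); A. I. Nicolin, Phys. Rev. E \textbf{84}, 056202 (2011).
\bibitem{Robertson} S. Robertson, F. Michel, and R. Parentani, Phys. Rev. D \textbf{98}, 056003 (2018).
\bibitem{Liao} L. Liao, J. Smits, P. van der Straten, and H. T. C. Stoof, Phys. Rev. A \textbf{99}, 013625 (2019).
\bibitem{Staliunas04} K. Staliunas, S. Longhi, and G. J. de Valc\'arcel, Phys. Rev. A \textbf{70}, 011601(R) (2004).
\bibitem{Shukuno} N. Shukuno, Y. Sano, and M. Tsubota, J. Phys. Soc. Jpn. \textbf{92}, 064602 (2023); arXiv:2305.14729.
\bibitem{Vasic} I. Vasi\'c, D. Vudragovi\'c, M. C. Raportaru, and A. Nicolin-\.Zaczek, arXiv:2603.11870.
\bibitem{delRio} A. del R\'io-Lima, J. A. Seman, R. J\'auregui, and F. J. Poveda-Cuevas, \emph{Spatial and Temporal Periodic Density Patterns in Driven Bose-Einstein Condensates}, arXiv:2502.14849.
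\bibitem{Choi} S. Choi, S. A. Morgan, and K. Burnett, Phys. Rev. A \textbf{57}, 4057 (1998).
\bibitem{Lieb} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A \textbf{61}, 043602 (2000); F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. \textbf{71}, 463 (1999).
\bibitem{GK} F. R. Gantmacher and M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea, Providence, 2002).
\bibitem{PR} L. P. Pitaevskii and A. Rosch, Phys. Rev. A \textbf{55}, R853 (1997).
\bibitem{Menotti} C. Menotti and S. Stringari, Phys. Rev. A \textbf{66}, 043610 (2002).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chap.~VII.
\bibitem{Drummond} P. D. Drummond, K. J. McNeil, and D. F. Walls, Opt. Acta \textbf{27}, 321 (1980).
\bibitem{KSM} P. Kirrmann, G. Schneider, and A. Mielke, Proc. R. Soc. Edinburgh A \textbf{122}, 85 (1992).
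\bibitem{Carles} R. Carles, Commun. Math. Sci. \textbf{9}, 937 (2011).
\end{thebibliography}

\end{document}
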